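\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dLSI}{\delta^{\sf LSI}_{\mu_V}}
\newcommand{\dTal}{\delta^{\sf Tal}_{\mu_V}}
\newcommand{\Ent}{{\rm Ent}_{\mu_V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[A short proof of stability]{A short transport proof of stability for
Bakry--\'Emery log-Sobolev and Talagrand inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^1$-stability estimates of Krist\'aly and
P\^irvuceanu for the Bakry--\'Emery log-Sobolev and Talagrand inequalities. It
yields the optimal exponent $1/2$ in place of $1/19$. Earlier proofs rest on
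stability theorems for the Pr\'ekopa--Leindler or Brunn--Minkowski inequality.
The present one uses the Brenier map, taken in John's position, and an
elementary estimate along the rays of a convex body.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Once the extremizers of a sharp inequality are known, one may ask whether a
function that nearly attains equality must lie near one of them. For the Sobolev
inequality of Aubin \cite{Aubin} and Talenti \cite{Talenti}, this
\textit{stability} question was posed by Br\'ezis and Lieb \cite{BrezisLieb} and
answered by Bianchi and Egnell \cite{BianchiEgnell}. On the geometric side,
Figalli, Maggi, and Pratelli \cite{FMP09,FMP10} used mass transport to answer it
for the anisotropic isoperimetric inequality and for the Brunn--Minkowski
inequality between convex bodies.

Krist\'aly and P\^irvuceanu \cite{KP} recently proved $L^1$-stability for the
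log-Sobolev and Talagrand inequalities in the Bakry--\'Emery setting, with
constants that do not depend on the potential. The purpose of this note is to
prove their estimates directly, without appealing to any other stability theorem.
Throughout, $C_n\geq 1$ denotes a constant depending only on $n$, whose value may
change from line to line.

\subsection{Bakry--\'Emery log-Sobolev inequality}
We fix a probability measure ${\rm d}\mu_V=e^{-V}{\rm d}x$ on $\R^n$ such that
\begin{equation}\label{BE}
V\in C^2(\R^n)\quad\text{and}\quad \nabla^2V\geq cI_n\quad\text{for some }c>0.
\end{equation}
For $f\in W^{1,2}(\R^n,\mu_V)\setminus\{0\}$, write $\alpha=\int f^2\dd\mu_V$ and
$\Ent(f^2)=\int f^2\log(f^2/\alpha)\dd\mu_V$. The inequality of Bakry and \'Emery
\cite{BakryEmery} says that the \textit{log-Sobolev deficit}
$$
\dLSI(f):=\frac1\alpha\left(\frac2c\int_{\R^n}|\nabla f|^2\dd\mu_V-\Ent(f^2)\right)
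$$
is nonnegative. Lower bounds for it in the Gaussian case can be found, among other
places, in Fathi, Indrei, and Ledoux \cite{FIL} and in Dolbeault, Esteban,
Figalli, Frank, and Loss \cite{DEFFL}.

For general $V$ and positive log-concave $f$ with small deficit,
\cite[Theorem 1.1]{KP} gives estimate \eqref{main-LSI} below with the exponent
$1/19$. It is obtained by passing to the limit, in the manner of Maurey
\cite{Maurey} and Bobkov and Ledoux \cite{BobkovLedoux}, in the
Pr\'ekopa--Leindler stability theorem of B\"or\"oczky and De \cite{BD}. Sharp forms
of the latter theorem, with applications to log-Sobolev inequalities, are due to
Figalli, van Hintum, and Tiba \cite{FvHT}. A simpler approach was found by Machado
and Ramos \cite{MR}, who reach the exponent $1/2$ for both inequalities considered
here. They match the heights of two functions, apply Brunn--Minkowski stability
\cite{FMP09,BJ} to overlapping pieces of the epigraphs, reconcile the resulting
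translations, and finish with the limiting argument of \cite{KP}. We prove the
following result without any of these steps.

\begin{theorem}\label{thm-LSI} {\rm (Bakry--\'Emery log-Sobolev inequality)}
Assume \eqref{BE}, and let $f\in W^{1,2}(\R^n,\mu_V)$ be a positive function such
that $f^2e^{-V}$ is log-concave.
\begin{enumerate}
\item[(i)] {\rm (Stability)} There is $x_0\in\R^n$ such that
\begin{equation}\label{main-LSI}
\int_{\R^n}\left|\frac{f^2(x)}{\alpha}-e^{V(x)-V(x-x_0)}\right|\dd\mu_V(x)
\leq C_n\,\big(\dLSI(f)\big)^{\frac12}.
\end{equation}
\item[(ii)] {\rm (Even case)} If $V$ and $f$ are even, one can take $x_0=0$.
\end{enumerate}
\end{theorem}

Every positive log-concave $f\in W^{1,2}(\R^n,\mu_V)$ satisfies the hypothesis,
and $\delta^{1/2}\leq\delta^{1/19}$ for $0\leq\delta\leq1$. Hence Theorem
\ref{thm-LSI} contains \cite[Theorem 1.1]{KP}, as well as the radial estimate
\cite[Theorem 1.2(i)]{KP}. The exponent cannot be increased, by the Gaussian
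examples of \cite{KP} and Lemma \ref{lem-even} below.

What is new here is the proof. The log-Sobolev estimates of \cite{FvHT,MR} go
further in that they need no log-concavity of $f^2e^{-V}$, and we do not recover
this extension. Our constant is of order $n^{O(n)}$, whereas \cite{MR} obtains
$e^{O(n)}$.

We start from Cordero-Erausquin's transport proof of the two inequalities
\cite{Cordero02}, and keep the remainder term that measures how far the derivative
of the transport map is from the identity. This term was exploited by Barthe and
Kolesnikov \cite{BK}, in \cite{FIL}, and, closest to our setting, by
Cordero-Erausquin \cite{Cordero17}, who combined it with Cheeger's inequality to
bound transport distances. Two further points give an $L^1$ bound that is uniform
in $V$.

First, the transport proof uses \eqref{BE} only pointwise, so the map need not be
optimal for the Euclidean structure in which \eqref{BE} is stated. We may
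therefore take the Brenier map in John's position, as is done for convex bodies in
\cite{FMP09}; the freedom to choose the scalar product is also noted in
\cite{Cordero17}. Second, in that position an integration along rays shows that a
map whose derivative is close to the identity moves few points out of a convex
body, once a translation is subtracted (Lemma \ref{lem-rays}). This replaces the
trace inequality of \cite{FMP09,FMP10}. Like \cite{MR}, we work with bounded parts
of an epigraph, but ours all contain one fixed ball, so a single translation serves
for all of them.

\subsection{Talagrand transport inequality}
Let $\nu\ll\mu_V$ be a probability measure whose relative entropy
$D(\nu\|\mu_V)=\int\log\frac{{\rm d}\nu}{{\rm d}\mu_V}\dd\nu$ is finite. Since
$\mu_V$ has Gaussian tails, $\nu$ has a finite second moment. With $W_2$ the
quadratic Wasserstein distance, the \textit{Talagrand deficit}
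$$
\dTal(\nu):=D(\nu\|\mu_V)-\frac c2W_2^2(\nu,\mu_V)
$$
is nonnegative; see \cite{Talagrand,BobkovLedoux,OttoVillani}. It was bounded from
below by transport distances in \cite{FIL,Cordero17}, and by $L^1$ distances in
\cite{KP,MR}.

The estimate of \cite{KP} is phrased in terms of a Kantorovich potential. Let
$g:\R^n\to\R$ be such that $g+\frac c2|\cdot|^2$ is convex and
$x\mapsto x+\frac1c\nabla g(x)$ pushes $\mu_V$ forward to $\nu$, and put
$$
Lg(y)=\inf_{x\in\R^n}\left[g(x)+\frac c2|x-y|^2\right],\qquad
Z=\int_{\R^n}e^{Lg}\dd\mu_V .
$$

\begin{theorem}\label{thm-Tal} {\rm (Talagrand transport inequality)}
Assume \eqref{BE}, and let $\nu$ and $g$ be as above.
\begin{enumerate}
\item[(i)] {\rm (Stability)} There are $x_0,x_1\in\R^n$ such that
\begin{align}
\int_{\R^n}\left|\frac{{\rm d}\nu}{{\rm d}\mu_V}(x)-e^{V(x)-V(x-x_0)}\right|\dd\mu_V(x)
&\leq C_n\,\big(\dTal(\nu)\big)^{\frac12},\label{main-Tal}\\
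\int_{\R^n}\left|1-\frac1Z\,e^{Lg(x-x_1)+V(x)-V(x-x_1)}\right|\dd\mu_V(x)
&\leq C_n\,\big(\dTal(\nu)\big)^{\frac12}.\label{main-dual}
\end{align}
\item[(ii)] {\rm (Even case)} If $V$ and $\nu$ are even, one can take $x_0=x_1=0$.
\end{enumerate}
\end{theorem}

Estimate \eqref{main-dual} contains \cite[Theorems 1.3(i) and 1.4(i)]{KP}.

Section \ref{sec-prelim} proves one transport estimate, Proposition
\ref{prop-transport}. Sections \ref{sec-LSI} and \ref{sec-Tal} deduce the two
theorems from it, with $\mu_V$ as the target and as the source of the transport,
respectively.

\section{Preliminaries}\label{sec-prelim}

We write $B(p,r)$ for a closed ball, $|E|$ for Lebesgue measure, $\fint$ for an
average, and $\|\cdot\|$ for the operator norm. For a vector field
$\Psi\in BV_{\rm loc}$, we denote by $|D\Psi|$ the total variation of its
derivative with respect to this norm. Besides standard facts on convex and $BV$
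functions \cite{EG}, we use two classical theorems.

\smallskip
\noindent\textit{John's theorem} \cite{John}. Every convex body in $\R^n$ has an
invertible affine image $K$ with $B(0,1)\subset K\subset B(0,n)$.

\smallskip
\noindent\textit{The Brenier--McCann theorem} \cite{Brenier,McCann95,McCann97};
see also \cite[Chapters 2 and 4]{Villani}. Let $\rho>0$ and $\sigma$ be
probability densities on $\R^n$. There is a convex function $\varphi:\R^n\to\R$,
unique up to a constant, such that $T=\nabla\varphi$ pushes $\rho\dd x$ forward to
$\sigma\dd x$. If both densities have finite second moments, $T$ is optimal for
$W_2$. If $A\dd x$ is the absolutely continuous part of the positive semidefinite
matrix-valued measure $D^2\varphi$, then
\begin{equation}\label{MA}
\rho(x)=\sigma(T(x))\det A(x)\qquad\text{for a.e. }x\in\R^n.
\end{equation}

\subsection{An estimate along rays}
The averaging in the next proof is the one from the classical proof of the
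Poincar\'e inequality on convex sets, cf.\ \cite[Lemma 7.16]{GT}.

\begin{lemma}\label{lem-rays}
Let $K\subset\R^N$ be a convex body of diameter at most $d$ that contains
$B(p,1)$. For $\Psi\in BV_{\rm loc}(\R^N;\R^N)$ and $z\in\R^N$, set
$K_z=\{x\in K:\ x+\Psi(x)-\Psi(z)\notin K\}$. Then
$$
\fint_{B(p,1/2)}|K_z|\dd z\leq N(2d)^N\,|D\Psi|(K).
$$
\end{lemma}

\begin{proof}
Suppose first that $\Psi$ is smooth. Fix $z\in B(p,\frac12)$, so that
$B(z,\frac12)\subset K$. For a unit vector $\theta$, let
$$
R=\max\{r:\ z+r\theta\in K\}\leq d,\qquad
\ell=\ell(\theta)=2\int_0^R\|D\Psi(z+r\theta)\|\dd r.
$$
A point $x=z+r\theta$ with $0<r\leq(1-\ell)R$ does not belong to $K_z$. This is
clear if $\ell=0$. If $0<\ell<1$, then $|\Psi(x)-\Psi(z)|\leq\ell/2$, and hence
$$
x+\Psi(x)-\Psi(z)=(1-\ell)\left(z+\frac{r\theta}{1-\ell}\right)
+\ell\left(z+\frac{\Psi(x)-\Psi(z)}{\ell}\right)
$$
is a convex combination of two points of $K$. Thus $K_z$ meets the ray in a set of
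length at most $\ell d$, and polar coordinates centered at $z$ give
$$
|K_z|\leq d^N\int_{\mathbb S^{N-1}}\ell(\theta)\dd\theta
=2d^N\int_K\frac{\|D\Psi(x)\|}{|x-z|^{N-1}}\dd x.
$$
It remains to average in $z$, using
$\fint_{B(p,1/2)}|x-z|^{1-N}\dd z\leq\fint_{B(0,1/2)}|z|^{1-N}\dd z=N2^{N-1}$.

In general, apply this to mollifications $\Psi_j$, which converge to $\Psi$ a.e.
Since $K$ is compact, $\limsup_j\int_K\|D\Psi_j\|\dd x\leq|D\Psi|(K)$. Since its
complement is open, Fatou's lemma in $(x,z)$ handles the left-hand side.
\end{proof}

Let $\rho$ be a positive log-concave probability density on $\R^n$. Write
$\rho=Me^{-U}$ with $M=\max\rho$, so that $U$ is convex, $\min U=0$, and the
sublevel sets of $U$ are compact. We say that $\rho$ is in \textit{John's
position} if
$$
B(0,1)\subset\{U\leq1\}\subset B(0,n).
$$

\begin{proposition}\label{prop-displacement}
Let $\rho$ be in John's position, and let $\psi\in BV_{\rm loc}(\R^n;\R^n)$.
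Suppose that a nonnegative measure $\kappa$ and a number $\delta\geq0$ satisfy
\begin{equation}\label{hyp-kappa}
\int_{\R^n}\rho\dd\kappa\leq\delta\qquad\text{and}\qquad
|D\psi|\leq\varepsilon\dd x+\varepsilon^{-1}\kappa
\quad\text{for all }\varepsilon\in(0,1].
\end{equation}
Then there is $x_0\in\R^n$ such that
$$
\int_{\R^n}\big(\rho(x)-\rho(x+\psi(x)-x_0)\big)_+\dd x\leq C_n\sqrt\delta.
$$
\end{proposition}

\begin{proof}
Let $J(z)$ be the last integral for $x_0=\psi(z)$, and let
$Q=B((0,2),\frac12)\subset\R^n\times\R$. It suffices to prove that
$\fint_QJ(z)\dd z\dd s\leq C_n\sqrt\delta$. In doing so we may assume $\delta>0$,
since the case $\delta=0$ follows by letting $\delta\downarrow0$. Consider the
truncated epigraphs and their subsets
$$
E_h=\{(x,t):\ U(x)\leq t\leq h\},\qquad
G_h(z)=\{(x,t)\in E_h:\ t<U(x+\psi(x)-\psi(z))\}.
$$
We have $(e^{-a}-e^{-b})_+=\int_{\{a\leq t<b\}}e^{-t}\dd t$ and
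$e^{-t}=\int_t^\infty e^{-h}\dd h$. As $G_h(z)$ increases with $h$, this gives
\begin{equation}\label{layers}
J(z)=M\int_0^\infty|G_h(z)|\,e^{-h}\dd h\leq e^3M\int_3^\infty|G_h(z)|\,e^{-h}\dd h.
\end{equation}

Fix $h\geq3$. The convex body $E_h$ contains $B(0,1)\times[1,3]$, and hence the
unit ball centered at $(0,2)$. By convexity, $\{U\leq h\}$ lies in the dilate of
$\{U\leq1\}$ by the factor $h$ about a zero of $U$. Thus $E_h$ has diameter at most
$3nh$. Moreover, $Me^{-1}|B(0,1)|\leq\int\rho\dd x=1$, so
$M|E_h|\leq C_nh^{n+1}$.

We apply Lemma \ref{lem-rays} to $K=E_h$ and $\Psi(x,t)=(\psi(x),0)$, for which
$K_{(z,s)}=G_h(z)$. By \eqref{hyp-kappa} and the bound
$M(h-U)_+\leq Me^{h-U}=e^h\rho$, for $\varepsilon\in(0,1]$ we have
$$
M|D\Psi|(E_h)=M\int_{\R^n}(h-U)_+\dd|D\psi|
\leq\varepsilon M|E_h|+\varepsilon^{-1}e^h\delta.
$$
Therefore
$$
M\fint_Q|G_h(z)|\dd z\dd s
\leq C_nh^{n+1}\big(\varepsilon M|E_h|+\varepsilon^{-1}e^h\delta\big).
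$$
This also holds for $\varepsilon>1$, because $G_h(z)\subset E_h$. For
$\varepsilon=e^{h/2}\sqrt\delta$, the right-hand side is at most
$C_nh^{2n+2}e^{h/2}\sqrt\delta$. Averaging \eqref{layers} over $Q$, we conclude that
\[
\fint_QJ(z)\dd z\dd s\leq C_n\sqrt\delta\int_3^\infty h^{2n+2}e^{-h/2}\dd h.\qedhere
\]
\end{proof}

\subsection{Stability in the transport argument}
Both theorems will follow from the next statement. No particular position is
assumed in it.

\begin{proposition}\label{prop-transport}
Let $\rho=e^{-W}$ and $\sigma$ be probability densities on $\R^n$, where
$W:\R^n\to\R$ is convex and $\sigma$ has a finite first moment. There is a map $T$
pushing $\rho\dd x$ forward to $\sigma\dd x$ with the following property. If
$\Phi\in L^1(\rho\dd x)$ satisfies
\begin{equation}\label{Phi}
\log\frac{\sigma(T(x))}{\rho(x)}+\langle\nabla W(x),T(x)-x\rangle\leq\Phi(x)
\qquad\text{for a.e. }x,
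\end{equation}
then $\delta:=\int\Phi\rho\dd x\geq0$, and for some $x_0\in\R^n$,
$$
\int_{\R^n}|\sigma(y)-\rho(y-x_0)|\dd y\leq C_n\sqrt\delta.
$$
\end{proposition}

\begin{proof}
Push both densities forward by an invertible affine map, and conjugate $T$ by it.
This preserves the two terms on the left of \eqref{Phi} and all $L^1$ distances,
and it takes translates to translates. So we may assume that $\rho$ is in John's
position. Let $T=\nabla\varphi$ and $A$ be given by the Brenier--McCann theorem.
Then $\psi(x)=T(x)-x$ belongs to $BV_{\rm loc}$ and to $L^1(\rho\dd x)$, and $A$ is
positive definite a.e.\ by \eqref{MA}.

\smallskip
\textit{Step 1: $\delta$ controls $D\psi$.} Let $\Delta_s\varphi\geq0$ be the trace
of the singular part of $D^2\varphi$, and set
$$
F={\rm tr}\,A-n-\log\det A\geq0,\qquad \kappa=F\dd x+\Delta_s\varphi.
$$
By \eqref{MA}, $\kappa={\rm div}\,\psi+\log(\sigma(T)/\rho)\dd x$. Let
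$\chi_R(x)=\min\{1,(2-|x|/R)_+\}$. Integrating by parts against the compactly
supported Lipschitz function $\chi_R\rho$, and using \eqref{Phi}, we get
\begin{align*}
\int\chi_R\rho\dd\kappa
&=\int\chi_R\left(\langle\nabla W,\psi\rangle+\log\frac{\sigma(T)}\rho\right)\rho\dd x
-\int\langle\nabla\chi_R,\psi\rangle\rho\dd x\\
&\leq\int\chi_R\Phi\rho\dd x+\frac1R\int|\psi|\rho\dd x.
\end{align*}
Letting $R\to\infty$ gives $0\leq\int\rho\dd\kappa\leq\delta$.

If $\lambda$ is an eigenvalue of $A$ and $s=|\lambda-1|$, then
$$
F\geq\lambda-1-\log\lambda=\int_1^\lambda\frac{t-1}t\dd t\geq\frac{s^2}{2(1+s)}.
$$
For $\varepsilon\in(0,1]$ and $s\geq\varepsilon$, the last quantity is at least
$\varepsilon s/4$. Hence
\begin{equation}\label{eigen}
\|A-I_n\|\leq\varepsilon+4F/\varepsilon\qquad\text{for all }\varepsilon\in(0,1].
\end{equation}
The singular part of $|D\psi|$ is at most $\Delta_s\varphi$, since the norm of a
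positive semidefinite matrix is at most its trace. Thus \eqref{hyp-kappa} holds
with $4\kappa$ and $4\delta$, and Proposition \ref{prop-displacement} provides a
point $x_0$.

\smallskip
\textit{Step 2: the $L^1$ distance.} This distance is at most $2$, so we may assume
$\delta\leq1$. Optimizing in \eqref{eigen} then gives
$\int\|A-I_n\|\rho\dd x\leq5\sqrt\delta$. We also have
$(1-\det A)_+\leq n\|A-I_n\|$, and $(1-ab)_+\leq(1-a)_++(1-b)_+$ for $a,b\geq0$.
The change of variables $y=T(x)$ and \eqref{MA} now yield
\begin{align*}
\frac12\int|\sigma(y)-\rho(y-x_0)|\dd y
&=\int_{\{\sigma>0\}}\left(1-\frac{\rho(y-x_0)}{\sigma(y)}\right)_+\sigma(y)\dd y\\
&=\int\left(1-\frac{\rho(T(x)-x_0)}{\rho(x)}\det A(x)\right)_+\rho(x)\dd x\\
&\leq\int\big(\rho(x)-\rho(T(x)-x_0)\big)_+\dd x+n\int\|A-I_n\|\rho\dd x
\leq C_n\sqrt\delta.\qedhere
\end{align*}
\end{proof}

\subsection{Even densities}
Under a symmetry assumption the translation can be dropped.

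\begin{lemma}\label{lem-even}
Let $\rho$ and $\sigma$ be even probability densities, with $\rho$ log-concave.
Then $\|\sigma-\rho\|_{L^1}\leq2\|\sigma-\rho(\cdot-x_0)\|_{L^1}$ for every
$x_0\in\R^n$.
\end{lemma}

\begin{proof}
By log-concavity, $\rho\geq\min\{\rho(\cdot-x_0),\rho(\cdot+x_0)\}$, and so
$$
(\sigma-\rho)_+\leq\big(\sigma-\rho(\cdot-x_0)\big)_++\big(\sigma-\rho(\cdot+x_0)\big)_+.
$$
By evenness, the two terms on the right have the same integral.
\end{proof}

\section{Bakry--\'Emery log-Sobolev inequality: proof of Theorem
\ref{thm-LSI}}\label{sec-LSI}

Here and in the next section we use \eqref{BE} in the form
\begin{equation}\label{convex}
V(x)-V(y)+\langle\nabla V(x),y-x\rangle\leq-\frac c2|y-x|^2,\qquad x,y\in\R^n.
\end{equation}

Put $u=\log(f^2/\alpha)$. By assumption $W=V-u$ is convex, so $u$ is locally
Lipschitz. Let $T$ be the map of Proposition \ref{prop-transport} for
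$\rho=e^{-W}$ and $\sigma=e^{-V}$, and let $\psi(x)=T(x)-x$. By \eqref{convex},
almost everywhere
\begin{align*}
\log\frac{\sigma(T)}\rho+\langle\nabla W,\psi\rangle
&=V-V(T)+\langle\nabla V,\psi\rangle-\langle\nabla u,\psi\rangle-u\\
&\leq-\frac c2|\psi|^2-\langle\nabla u,\psi\rangle-u
\leq\frac{|\nabla u|^2}{2c}-u=:\Phi.
\end{align*}
Both terms of $\Phi$ are in $L^1(\rho\dd x)$, since $f\in W^{1,2}(\R^n,\mu_V)$ and
$\Ent(f^2)<\infty$. As $\nabla u=2\nabla f/f$, we have
$\int\Phi\rho\dd x=\dLSI(f)$. The proposition therefore gives a point $y_0$ with
$$
\int_{\R^n}\big|e^{-V(y)}-\rho(y-y_0)\big|\dd y\leq C_n\big(\dLSI(f)\big)^{\frac12}.
$$
After the substitution $x=y-y_0$, this is \eqref{main-LSI} with $x_0=-y_0$. Part
(ii) follows from Lemma \ref{lem-even}.\qed

\section{Talagrand transport inequality: proof of Theorem
\ref{thm-Tal}}\label{sec-Tal}

\subsection{Stability of the density (estimate \eqref{main-Tal})}
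Let $w={\rm d}\nu/{\rm d}\mu_V$, and let $T$ be the map of Proposition
\ref{prop-transport} for $\rho=e^{-V}$ and $\sigma=we^{-V}$. By \eqref{convex},
inequality \eqref{Phi} holds with
$$
\Phi(x)=\log w(T(x))-\frac c2|T(x)-x|^2.
$$
This function is in $L^1(\mu_V)$, because $\nu$ has finite relative entropy and a
finite second moment. Since $T$ pushes $\mu_V$ forward to $\nu$,
$$
\int\Phi\dd\mu_V=D(\nu\|\mu_V)-\frac c2\int|T(x)-x|^2\dd\mu_V(x)\leq\dTal(\nu),
$$
and \eqref{main-Tal} follows.

\subsection{Stability of the potential (estimate \eqref{main-dual})}
We apply \eqref{main-Tal} to ${\rm d}\tilde\nu=Z^{-1}e^{Lg}{\rm d}\mu_V$, and compare
the two deficits by duality, much as in \cite[\S4.1]{KP}.

Let $S(x)=x+\frac1c\nabla g(x)$. The convex function $g+\frac c2|\cdot|^2$ lies
between an affine function and $g(0)+c\langle S(x),x\rangle$, so $g\in L^1(\mu_V)$.
Convexity also gives $Lg(S(x))=g(x)+\frac c2|x-S(x)|^2$ for a.e.\ $x$. As $S$ is
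optimal,
\begin{equation}\label{duality}
\int Lg\dd\nu=\int g\dd\mu_V+\frac c2W_2^2(\nu,\mu_V).
\end{equation}
In particular $Z>0$. Next, take $x=Ry/|y|$ in the definition of $Lg(y)$, with $R$
fixed and large, and use \eqref{convex} at the origin. This gives
$Lg(y)-V(y)\leq C-|y|$ for some $C\in\R$. Hence $Z<\infty$ and $\tilde\nu$ has a
finite second moment. Since $Lg\leq g(0)+\frac c2|\cdot|^2$, it also has finite
relative entropy.

Integrating $Lg(y)\leq g(x)+\frac c2|x-y|^2$ against an optimal coupling of $\mu_V$
and $\tilde\nu$, and then using \eqref{duality}, we obtain
\begin{align*}
\dTal(\tilde\nu)&=\int Lg\dd\tilde\nu-\log Z-\frac c2W_2^2(\tilde\nu,\mu_V)
\leq\int g\dd\mu_V-\log Z\\
&=\int Lg\dd\nu-\log Z-\frac c2W_2^2(\nu,\mu_V)\leq\dTal(\nu).
\end{align*}
The last step is Jensen's inequality, in the form
$\int(Lg-\log w)\dd\nu\leq\log Z$. Thus \eqref{main-Tal} for $\tilde\nu$, after a
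translation of the variable, is \eqref{main-dual}.

\subsection{The even case (Theorem \ref{thm-Tal}/(ii))}
If $V$ and $\nu$ are even, then $g$ is even by the uniqueness in the
Brenier--McCann theorem. Hence $Lg$ and $\tilde\nu$ are even too, and Lemma
\ref{lem-even} applies to both $\nu$ and $\tilde\nu$.\qed

\begin{thebibliography}{99}

\bibitem{Aubin} T. Aubin, \textit{Probl\`emes isop\'erim\'etriques et espaces de
Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{BakryEmery} D. Bakry, M. \'Emery, \textit{Diffusions hypercontractives},
S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985,
177--206.

\bibitem{BJ} M. Barchiesi, V. Julin, \textit{Robustness of the Gaussian
concentration inequality and the Brunn--Minkowski inequality}, Calc. Var. Partial
Differential Equations 56 (2017), Paper No. 80.

\bibitem{BK} F. Barthe, A. V. Kolesnikov, \textit{Mass transport and variants of
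the logarithmic Sobolev inequality}, J. Geom. Anal. 18 (2008), 921--979.

\bibitem{BianchiEgnell} G. Bianchi, H. Egnell, \textit{A note on the Sobolev
inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BobkovLedoux} S. G. Bobkov, M. Ledoux, \textit{From Brunn--Minkowski to
Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geom. Funct. Anal. 10
(2000), 1028--1052.

\bibitem{BD} K. J. B\"or\"oczky, A. De, \textit{Stability of the
Pr\'ekopa--Leindler inequality for log-concave functions}, Adv. Math. 386 (2021),
107810.

\bibitem{Brenier} Y. Brenier, \textit{Polar factorization and monotone
rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991),
375--417.

\bibitem{BrezisLieb} H. Br\'ezis, E. H. Lieb, \textit{Sobolev inequalities with
remainder terms}, J. Funct. Anal. 62 (1985), 73--86.

\bibitem{Cordero02} D. Cordero-Erausquin, \textit{Some applications of mass
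transport to Gaussian-type inequalities}, Arch. Ration. Mech. Anal. 161 (2002),
257--269.

\bibitem{Cordero17} D. Cordero-Erausquin, \textit{Transport inequalities for
log-concave measures, quantitative forms, and applications}, Canad. J. Math. 69
(2017), 481--501.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss,
\textit{Sharp stability for Sobolev and log-Sobolev inequalities, with optimal
dimensional dependence}, Camb. J. Math. 13 (2025), 359--430.

\bibitem{EG} L. C. Evans, R. F. Gariepy, \textit{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{FIL} M. Fathi, E. Indrei, M. Ledoux, \textit{Quantitative logarithmic
Sobolev inequalities and stability estimates}, Discrete Contin. Dyn. Syst. 36
(2016), 6835--6853.

\bibitem{FvHT} A. Figalli, P. van Hintum, M. Tiba, \textit{Sharp quantitative
stability for the Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities},
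arXiv:2501.04656v2 (2026).

\bibitem{FMP09} A. Figalli, F. Maggi, A. Pratelli, \textit{A refined
Brunn--Minkowski inequality for convex sets}, Ann. Inst. H. Poincar\'e C Anal. Non
Lin\'eaire 26 (2009), 2511--2519.

\bibitem{FMP10} A. Figalli, F. Maggi, A. Pratelli, \textit{A mass transportation
approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010),
167--211.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \textit{Elliptic partial differential
equations of second order}, Springer, 2001.

\bibitem{John} F. John, \textit{Extremum problems with inequalities as subsidiary
conditions}, Studies and Essays Presented to R. Courant, Interscience, 1948,
187--204.

\bibitem{KP} A. Krist\'aly, A. P\^irvuceanu, \textit{Quantitative stability for
Bakry--\'Emery log-Sobolev and Talagrand inequalities}, arXiv:2608.07996 (2026).

\bibitem{MR} J. M. Machado, J. P. G. Ramos, \textit{A height transportation
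approach to the quantitative Pr\'ekopa--Leindler inequality}, arXiv:2611.03295
(2026).

\bibitem{Maurey} B. Maurey, \textit{Some deviation inequalities}, Geom. Funct.
Anal. 1 (1991), 188--197.

\bibitem{McCann95} R. J. McCann, \textit{Existence and uniqueness of monotone
measure-preserving maps}, Duke Math. J. 80 (1995), 309--323.

\bibitem{McCann97} R. J. McCann, \textit{A convexity principle for interacting
gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{OttoVillani} F. Otto, C. Villani, \textit{Generalization of an inequality
by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal.
173 (2000), 361--400.

\bibitem{Talagrand} M. Talagrand, \textit{Transportation cost for Gaussian and
other product measures}, Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem{Talenti} G. Talenti, \textit{Best constant in Sobolev inequality}, Ann.
Mat. Pura Appl. 110 (1976), 353--372.

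\bibitem{Villani} C. Villani, \textit{Topics in optimal transportation}, Grad.
Stud. Math. 58, Amer. Math. Soc., 2003.

\end{thebibliography}

\end{document}
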